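\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MC}{\underline{\mathrm{MC}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Pol}{\widehat{\mathrm{Pol}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\nd}{\mathrm{nondeg}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
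\newcommand{\rH}{\mathrm{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\hten}{\mathbin{\hat{\otimes}}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\begin{abstract}
Pridham has shown that exact shifted symplectic structures correspond to non-degenerate shifted Poisson structures with formal derivation, and that each of these has an essentially unique self-dual deformation quantisation with $\hbar\partial_\hbar$-derivation. We give a short proof of this theorem, valid for derived algebraic, analytic and $\mathcal{C}^\infty$ stacks and for Lagrangians. The step at order $\hbar^{2k}$ is governed by an Euler operator on classical Poisson cohomology, and Cartan's homotopy formula shows that its only eigenvalue is $2k-1$. No quantised Legendre transformation, associator or formality theorem is needed.
\end{abstract}

\title[Quantising exact shifted symplectic structures]{Quantising exact shifted symplectic structures with Cartan's formula}
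\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Shifted symplectic structures were defined in \cite{PTVV}, and \cite{poisson,CPTVV} identified them with non-degenerate shifted Poisson structures. In \cite{poisson} the identification is a homotopical Legendre transformation, built from a contraction map $\mu$ from de Rham to Poisson cohomology. Self-dual deformation quantisations were then parametrised in \cite{DQvanish,DQnonneg,DQLag} by quantising this transformation. Doing so requires a quantum analogue $\tilde\mu$ of $\mu$. That map is constructed separately for each kind of quantisation, and for non-negative shifts it relies on formality of the little discs operads.

An exact shifted symplectic structure is one with a chosen primitive in the full de Rham complex. The main theorem of \cite{exact}, made up of Proposition 2.4 and Corollary 2.6 there, gives weak equivalences
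\[
 \Sp^{\ex}\;\simeq\;\cP^{D,\nd}\;\xleftarrow{\ \sim\ }\;Q\cP^{D,\nd}.
\]
The three spaces parametrise exact symplectic structures, non-degenerate Poisson structures $\pi$ with a formal derivation $D$, and self-dual quantisations of these with $\hbar\partial_\hbar$-derivation. The second map is just reduction modulo $\hbar$. In \cite{exact} it is shown to be an equivalence by repeating the first comparison with $\tilde\mu$ in place of $\mu$, so the proof rests on the whole parametrisation theory above.

In this paper we prove the theorem without $\tilde\mu$ (Theorem \ref{mainthm}). Write $\sigma$ for the operator multiplying $p$-vectors by $p-1$, and put $E=\sigma+[D,-]$. Extending a quantisation and its derivation to order $\hbar^{2k}$ is a problem governed by the cone of $E+2k$ on the \emph{classical} Poisson complex (Proposition \ref{towerprop}). Now $E+1$ is a derivation for the product of polyvectors. When $\pi$ is non-degenerate, the Poisson complex is quasi-isomorphic as an algebra to the de Rham complex, so Cartan's formula makes this derivation vanish on cohomology (Lemma \ref{cartanlemma}). Thus $E+2k$ acts as $2k-1$, and every step has a contractible space of solutions. The argument never looks at the nature of the quantisation, so it treats all shifts at once.

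The first equivalence is a base change of the classical Legendre transformation (Proposition \ref{exactprop}). That transformation is our only substantial input. It is also assumed in \cite{exact}, and we do not need it for the second equivalence.

The strategy of constructing a star product order by order together with a derivation is due to De Wilde and Lecomte \cite{DL83,DL85}; see also \cite{Deligne}. Our framework and both comparison maps are those of \cite{exact}. The homotopy in Lemma \ref{cartanlemma} is the operator $\nu(-,\pi,D)$ of \cite[\S1.3]{poisson}, now allowing $D$ to have constant and linear terms, and eigenvalues of the same kind arise from $\tilde\mu$ in \cite{DQvanish,DQnonneg}. What is new here is the direct computation of $E$, which makes $\tilde\mu$ unnecessary. We do not reprove the applications given in \cite{exact}, such as the comparison with vanishing cycles. Since the maps are unchanged, Theorem \ref{mainthm} can be substituted wherever they invoke the original theorem.

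\smallskip
Section \ref{setupsn} fixes the definitions and states the results we quote. Section \ref{proofsn} contains the proof.

\tableofcontents

\section{Polyvectors, forms and quantisations}\label{setupsn}

We work with cochain complexes over a commutative dg $\Q$-algebra $R$, and write $\delta$ for their differentials.

\subsection{Maurer--Cartan spaces}

\begin{definition}
A differential graded Lie algebra (DGLA) $\g$ is \emph{complete} if it has a filtration $\g=G^1\supset G^2\supset\cdots$ by subcomplexes, with $[G^i,G^j]\subset G^{i+j}$ and $\g=\varprojlim\g/G^i$. Let $\Omega_r$ be the polynomial forms on the $r$-simplex, and put $\g\hten\Omega_r:=\varprojlim(\g/G^i)\otimes\Omega_r$. The simplicial set $\MC(\g)$ has as $r$-simplices the elements $x\in(\g\hten\Omega_r)^1$ with $\delta x+\frac12[x,x]=0$. For such $x$ we write $\delta_x:=\delta+[x,-]$.
\end{definition}

We use three standard facts about filtered morphisms of complete DGLAs.
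\begin{enumerate}
\item[(M1)] A morphism which is surjective on each $G^i$ induces a Kan fibration on $\MC$ \cite{Hinich}.
\item[(M2)] A morphism which is a quasi-isomorphism on each $\gr_G^i$ induces a weak equivalence on $\MC$ \cite{DR}.
\item[(M3)] If $\g$ is abelian, then $\pi_j\MC(\g)\cong\rH^{1-j}(\g)$ naturally, for all $j\ge0$ (see for instance \cite{Berglund}).
\end{enumerate}

\begin{lemma}\label{fibrelemma}
Let $\g\to\g'$ be as in {\rm(M1)}, with abelian kernel $I$, and let $x$ be a vertex of $\MC(\g')$. If $(I,\delta_x)$ is acyclic, then the fibre of $\MC(\g)$ over $x$ is non-empty and contractible.
\end{lemma}
\begin{proof}
Lift $x$ to $\tilde x\in\g^1$. The curvature $\kappa=\delta\tilde x+\frac12[\tilde x,\tilde x]$ lies in $I$, and $\delta_x\kappa=0$ by the Bianchi identity. Choose $y\in I^1$ with $\delta_xy=-\kappa$. Since $I$ is abelian, $\tilde x+y$ is Maurer--Cartan, and translation by it identifies the fibre with $\MC(I,\delta_x)$. Now apply (M3).
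\end{proof}

\subsection{The classical Legendre transformation}

\begin{definition}
A \emph{weighted} DGLA is a product $L=\prod_{m\ge-1}\cW_mL$ of complexes, with a DGLA structure satisfying $[\cW_lL,\cW_mL]\subset\cW_{l+m}L$. Put $F^pL:=\prod_{m\ge p-1}\cW_mL$, and let $\sigma$ be the derivation acting as $m$ on $\cW_mL$.

The space of \emph{Poisson structures} is $\cP:=\MC(F^2L)$. For a Poisson structure $\pi$ we write $L^\pi:=(L,\delta_\pi)$.
\end{definition}

The following are the hypotheses of \cite[\S1.2]{exact} that we need.

\begin{setting}\label{legendresetting}
Take a weighted DGLA $L$ and a complex $V=F^0V$ with a complete decreasing filtration $F$, regarded as an abelian DGLA. For each $\pi\in\cP_r$, take a filtered $\Omega_r$-linear chain map
\[
\mu_\pi\colon V\hten\Omega_r\to(L\hten\Omega_r,\delta_\pi),
\]
compatibly with the simplicial operations. Fix unions of components $\cP^\nd\subset\cP$ and $\Sp\subset\MC(F^2V)$, called the \emph{non-degenerate} and the \emph{symplectic} structures.

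Let $\Comp$ be the homotopy vanishing locus of $\sigma-\mu$, in its usual path-space model. Its $r$-simplices are triples $(\omega,\pi,h)$, with $\omega\in\Sp_r$, $\pi\in\cP^\nd_r$ and $h\in(F^2L\hten\Omega_r)^0$, such that
\[
\delta_\pi h=\sigma\pi-\mu_\pi(\omega).
\]
We assume:
\begin{enumerate}
\item[(L1)] $\mu_\pi\colon V\to L^\pi$ is a filtered quasi-isomorphism for each vertex $\pi$ of $\cP^\nd$;
\item[(L2)] the projections $\Sp\leftarrow\Comp\to\cP^\nd$ are weak equivalences.
\end{enumerate}
\end{setting}

\begin{examples}\label{polex}\leavevmode
\begin{enumerate}
\item\label{absex} Let $A$ be a cofibrant commutative dg $R$-algebra (CDGA), and let
\[
P=\Pol(A,n)=\prod_{p\ge0}P_p,\qquad P_p=\underline{\mathrm{Hom}}_A\bigl(\mathrm{Sym}^p_A(\Omega^1_A[n+1]),A\bigr),
\]
be its algebra of $n$-shifted polyvectors. Take $L=P[n+1]$ with the Schouten bracket, giving $P_p$ weight $p-1$. The bracket is a derivation of the product in each variable. Take $V=\DR(A)[n+1]$, where $\DR(A)=\prod_p\Omega^p_A[-p]$ has differential $\dd=d+\delta$ and the Hodge filtration.

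Here $\mu_\pi\colon\DR(A)\to P^\pi$ is the algebra map with $a\mapsto a$ and $da\mapsto[\pi,a]$. Non-degeneracy means that $\Omega^1_A$ is perfect and that $\gr^1_F\mu_\pi$ is a quasi-isomorphism. Taking symmetric powers gives (L1). Property (L2) is the main theorem of \cite{poisson}; see also \cite[Theorem 3.2.4]{CPTVV}.

\item\label{relex} Let $f\colon A\to B$ be a morphism of cofibrant CDGAs. After adjoining contractible pairs of generators to $A$, we may assume that $f$ is surjective, with kernel $\mathfrak a$. Let $J\subset P$ consist of the multiderivations $\phi$ with $\phi(\mathfrak a,\dots,\mathfrak a)\subset\mathfrak a$. This is an ideal for the product and is closed under the bracket. The quotient $Q:=P/J$ is a model for $\Pol(B/A,n-1)$, with $Q_0=B$. Co-isotropic structures are governed by $L=J[n+1]$ \cite[\S4.2]{MS1}, and we take $V=\ker(\DR(A)\to\DR(B))[n+1]$.

For $\pi\in\cP_0$, the differential $\delta_\pi$ descends to $Q$. The formula in (\ref{absex}) then gives algebra maps
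\[
\DR(A)\to P^\pi,\qquad\DR(B)\to Q^\pi,
\]
and $\mu_\pi$ is the induced map on kernels. Non-degeneracy means that $\Omega^1_A$ and $\Omega^1_B$ are perfect and that both maps are quasi-isomorphisms on $\gr_F^1$. Both are then filtered quasi-isomorphisms, giving (L1). Property (L2) is the comparison with Lagrangian structures, proved in \cite[Proposition 3.17]{DQLag} for $n=0$ and in \cite[Theorem 4.22]{MS2} in general.

\item\label{stackex} Both examples extend to stacky CDGAs, which are algebras in double complexes, on taking sum-product total complexes \cite[\S3]{poisson}. They also extend to analytic and $\mathcal C^\infty$ algebras, on using the appropriate modules $\Omega^1$ \cite[\S4.4]{DStein}. We call all of these \emph{charts}. For a derived stack, or a morphism of derived stacks, $L$ and $V$ are the homotopy limits of their values on charts, and non-degeneracy is tested on charts.

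\item\label{ncex} Cyclic polyvectors and cyclic forms on non-commutative derived prestacks also satisfy Setting \ref{legendresetting} \cite{NCpoisson}.
\end{enumerate}
\end{examples}

\subsection{Deformation quantisations}

\begin{setting}\label{quantsetting}
Take a DGLA $\breve L$ with an increasing filtration $W$ such that $W_{-2}\breve L=0$ and $[W_l\breve L,W_m\breve L]\subset W_{l+m}\breve L$. Assume given quasi-isomorphisms $\gr^W_m\breve L\to\cW_mL$ respecting the brackets. Assume also that $(\breve L,W)$ has an involution $i$ acting as $(-1)^m$ on $\rH^*(\gr^W_m\breve L)$.
\end{setting}

\begin{definition}
The weighted DGLA of \emph{self-dual quantised polyvectors} is
\[
K:=\prod_{m\ge-1}\hbar^mK_m,\qquad K_m:=\{v\in W_m\breve L: i(v)=(-1)^mv\},
\]
with $\hbar^mK_m$ in weight $m$. Its weight operator $\sigma$ is $\hbar\partial_\hbar$.
\end{definition}

This is the DGLA written $\tilde L^{*=\mathrm{id}}$ in \cite{exact}. Since $K_{m}\subset K_{m+2}$, multiplication by $\hbar^2$ is an injective endomorphism of $K$. It raises weight by $2$, and the bracket is bilinear over $\Q[\hbar^2]$.

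\begin{lemma}\label{classicallemma}
The natural map $K/\hbar^2K\to L$ is a quasi-isomorphism in each weight.
\end{lemma}
\begin{proof}
Taking an eigenspace of an involution is an exact functor, so we have a short exact sequence
\[
0\to(\gr^W_{m-1}\breve L)^{i=(-1)^m}\to K_m/K_{m-2}\to(\gr^W_m\breve L)^{i=(-1)^m}\to0.
\]
The first term is acyclic, and the last maps quasi-isomorphically to $\cW_mL$.
\end{proof}

\section{Exact structures and their quantisations}\label{proofsn}

\subsection{Formal derivations}

\begin{definition}\label{gdef}
Let $M$ be a weighted DGLA, and let $\eps$ be a variable of cochain degree $1$, so $\eps^2=0$. Give $M\oplus\eps M$ the $\Q[\eps]$-bilinear bracket and the differential
\[
a+\eps b\mapsto\delta a+\eps(\sigma a-\delta b).
\]
Define $\g(M)$ to be the sub-DGLA $F^2M\oplus\eps M$. Giving $\eps$ weight $2$, we make it complete by letting $G^j$ be the part of weight at least $j$.
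\end{definition}

A Maurer--Cartan element of $\g(M)$ is a sum $\pi+\eps D$, where $\pi$ is a Maurer--Cartan element of $F^2M$ and $D\in M^0$ satisfies
\begin{equation}\label{Deqn}
\delta_\pi D=\sigma\pi.
\end{equation}
(Replacing $D$ with $-D$ gives the sign used in \cite[Lemma 2.3]{exact}.)

\begin{definition}
The space of \emph{Poisson structures with formal derivation} is $\cP^D:=\MC(\g(L))$. The space of \emph{self-dual quantisations with $\hbar\partial_\hbar$-derivation} is $Q\cP^D:=\MC(\g(K))$. A superscript $\nd$ denotes the preimage of $\cP^\nd$.

The space $\Sp^\ex$ of \emph{exact symplectic structures} is the preimage of $\Sp$ in $\MC(\mathrm{cocone}(F^2V\to V))$. Its $r$-simplices are pairs $(\omega,\lambda)$ with $\omega\in\Sp_r$, $\lambda\in(V\hten\Omega_r)^0$ and $\delta\lambda=\omega$.
\end{definition}

\begin{proposition}\label{exactprop}
In Setting \ref{legendresetting}, there is a natural zigzag of weak equivalences between $\Sp^\ex$ and $\cP^{D,\nd}$.
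\end{proposition}
\begin{proof}
By (M1), the maps $\Sp^\ex\to\Sp$ and $\cP^{D,\nd}\to\cP^\nd$ are Kan fibrations. Let $X$ and $Y$ be their pullbacks to $\Comp$. By (L2), the maps $X\to\Sp^\ex$ and $Y\to\cP^{D,\nd}$ are weak equivalences. Define $\Phi\colon X\to Y$ over $\Comp$ by
\[
(\omega,\pi,h;\lambda)\mapsto(\omega,\pi,h;\,\mu_\pi(\lambda)+h).
\]
This is well defined because $\delta_\pi(\mu_\pi(\lambda)+h)=\mu_\pi(\omega)+\sigma\pi-\mu_\pi(\omega)=\sigma\pi$.

The fibres of $X$ and $Y$ over a vertex $(\omega,\pi,h)$ are the spaces of primitives of $\omega$ in $V$ and of $\sigma\pi$ in $L^\pi$. Since $[\sigma\pi]=\mu_\pi[\omega]$, (L1) shows that one is empty exactly when the other is. If they are non-empty, translation by a primitive and by its image identifies the map on fibres with $\mu_\pi\colon\MC(V[-1])\to\MC(L^\pi[-1])$. That is a weak equivalence by (L1) and (M3), so $\Phi$ is a weak equivalence.
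\end{proof}

\subsection{The Euler operator}

\begin{definition}
The \emph{Euler operator} of a vertex $x=\pi+\eps D$ of $\MC(\g(M))$ is
\[
E:=\sigma+\ad_D\colon M^\pi\to M^\pi.
\]
It is a chain map, because $[E,\delta_\pi]=\ad(\sigma\pi-\delta_\pi D)$ vanishes by \eqref{Deqn}. We call $x$ \emph{non-resonant} if $E+2k$ is a quasi-isomorphism for all integers $k\ge1$.
\end{definition}

\begin{lemma}\label{invlemma}\leavevmode
\begin{enumerate}
\item Non-resonance is preserved and reflected by morphisms $M\to M'$ which are quasi-isomorphisms in each weight. It depends only on the component of $x$.
\item If $M$ is a homotopy limit of weighted DGLAs $M_\alpha$, and the image of $x$ in each $M_\alpha$ is non-resonant, then so is $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $M^\pi\to(M')^{\pi'}$ commutes with $E$. It is a quasi-isomorphism on $\gr_F$, where the differential is $\delta$, so is a quasi-isomorphism by completeness. For the second claim, apply this to the two evaluation maps $M\hten\Omega_1\to M$.

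(2) The Bousfield--Kan formula builds $M$ from the DGLAs $M_\alpha\hten\Omega_r$ using products, pullbacks along surjections, and limits of towers of surjections. Forming the cone of $E+2k$ commutes with these operations and preserves surjections. The cones for $M_\alpha\hten\Omega_r$ are acyclic by (1), and each of the three operations preserves acyclicity.
\end{proof}

By (1) and (M2), we may test non-resonance in any model for $L$. The next lemma is the key step.

\begin{lemma}[Cartan's formula]\label{cartanlemma}
Let $P=\prod_{p\ge0}P_p$ be a graded-commutative algebra with $P_0=A$ and $P_pP_q\subset P_{p+q}$, filtered by $F^pP=\prod_{q\ge p}P_q$. Let $\partial$ be a square-zero derivation of $P$ of degree $1$, which preserves $F$ and induces $\delta$ on $P/F^1P=A$. Let $\theta$ be an $R$-linear derivation of $P$ of degree $0$, which commutes with $\partial$ and satisfies $\theta(F^pP)\subset F^{p-1}P$.

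Then the filtered algebra map $\mu\colon\DR(A)\to P$ given by $\mu(a)=a$ and $\mu(da)=\partial a-\delta a$ is a chain map, and $\theta\mu$ is null-homotopic. In particular, if $\mu$ is a quasi-isomorphism, then $\theta$ is zero on $\rH^*(P,\partial)$.
\end{lemma}
\begin{proof}
By a $\mu$-derivation we mean a continuous linear map $\DR(A)\to P$ satisfying the graded Leibniz rule along $\mu$. The elements $a$ and $\dd a$, for $a\in A$, generate a dense subalgebra of $\DR(A)$, so a $\mu$-derivation is determined by its values on them. The $\mu$-derivation $\partial\mu-\mu\dd$ kills $a$ by definition, and kills $\dd a$ because $\partial^2=0$ and $\dd^2=0$. So $\mu$ is a chain map.

Since $\theta|_A$ is a derivation, there is a $\mu$-derivation $\iota$ of degree $-1$ with
\[
\iota(a)=0,\qquad\iota(da)=\theta(a);
\]
it is continuous because it sends $p$-forms into $F^{p-1}P$. Both $\theta\mu$ and $\partial\iota+\iota\dd$ are $\mu$-derivations and chain maps. Both send $a$ to $\theta(a)$, so both send $\dd a$ to $\partial\theta(a)$. Hence $\theta\mu=\partial\iota+\iota\dd$.
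\end{proof}

\begin{proposition}\label{eulerprop}
For $L$ as in Examples \ref{polex}(\ref{absex})--(\ref{stackex}), every vertex of $\cP^{D,\nd}$ is non-resonant.
\end{proposition}
\begin{proof}
By Lemma \ref{invlemma} we need only treat charts. Put
\[
\theta:=E+1=(\sigma+1)+\ad_D.
\]
It suffices to show that $\theta$ is nilpotent on $\rH^*(L^\pi)$, since $E+2k=\theta+(2k-1)$ is then invertible there.

Consider Example \ref{polex}(\ref{absex}). The operator $\sigma+1$ multiplies $P_p$ by $p$, so is a derivation of the product on $P$. So is $\ad_D$, and it sends $F^pP$ into $F^{p-1}P$. Thus Lemma \ref{cartanlemma} applies to $\theta$, with $\partial=\delta_\pi$ and $\mu=\mu_\pi$. As $\pi$ is non-degenerate, $\theta$ is zero on $\rH^*(P^\pi)$.

In Example \ref{polex}(\ref{relex}), both $\pi$ and $D$ lie in $J$. Hence $\delta_\pi$ and $\theta$ are commuting derivations of $P$ which preserve $J$, and they descend to $Q$. Lemma \ref{cartanlemma} applies to $P$ over $A$ and to $Q$ over $B$, so $\theta$ kills the outer terms of the exact sequence
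\[
\rH^{j-1}(Q^\pi)\to\rH^j(J^\pi)\to\rH^j(P^\pi).
\]
Therefore $\theta^2$ kills the middle term.

The same formulae work for the remaining charts. For analytic and $\mathcal C^\infty$ algebras, $\theta(a)=[D,a]$ is the contraction of $D$ with $da$, so $\iota$ is defined on the relevant module $\Omega^1$. For stacky CDGAs, forms and polyvectors of each fixed arity in a sum-product total complex have stacky degrees bounded below. Each bihomogeneous component of $\theta\mu=\partial\iota+\iota\dd$ thus involves only finite sums, and can be checked on generators as before.
\end{proof}

\begin{remark}
Surjectivity of $f$ is only a convenience. In general, $L$ is the homotopy pullback of $P[n+1]$ and the deformation complex of $Q$ over the shifted Poisson centre of $Q$ \cite[\S1.3]{MS2}. It therefore acts by derivations on both $P$ and $Q$, and as a module over itself it is an extension of $P[n+1]$ by $Q[n]$. The proof uses nothing more.
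\end{remark}

\subsection{Existence and uniqueness of quantisations}

\begin{proposition}\label{towerprop}
In Setting \ref{quantsetting}, the map $Q\cP^D\to\cP^D$ is a weak equivalence over every non-resonant component of $\cP^D$.
\end{proposition}
\begin{proof}
Fix such a component. For $k\ge1$, let $\cQ_k$ be its preimage in $\MC(\g(K/\hbar^{2k}K))$, and write $\bar K:=K/\hbar^2K$. By Lemma \ref{classicallemma} and (M2), $\cQ_1$ is weakly equivalent to the given component. Its vertices are non-resonant by Lemma \ref{invlemma}.

For $k\ge1$, the ideal $\hbar^{2k}K$ lies in weights at least $2k-1\ge1$, so is contained in $F^2K$. The surjection $\g(K/\hbar^{2k+2}K)\to\g(K/\hbar^{2k}K)$ therefore has kernel
\[
I_k=\hbar^{2k}(\bar K\oplus\eps\bar K),
\]
which is abelian because $4k\ge2k+2$. A vertex $x$ of $\cQ_k$ acts on $I_k$ through its image $\pi+\eps D$ in $\g(\bar K)$. Since $\sigma(\hbar^{2k}a)=\hbar^{2k}(\sigma+2k)a$, we have
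\[
\delta_x\bigl(\hbar^{2k}(a+\eps b)\bigr)=\hbar^{2k}\Bigl(\delta_\pi a+\eps\bigl((E+2k)a-\delta_\pi b\bigr)\Bigr).
\]
Thus $(I_k,\delta_x)$ is the cocone of $E+2k$ on $\bar K^\pi$, which is acyclic. By (M1) and Lemma \ref{fibrelemma}, $\cQ_{k+1}\to\cQ_k$ is a Kan fibration with contractible fibres, so is a trivial fibration.

It follows that $\varprojlim_k\cQ_k\to\cQ_1$ is a trivial fibration. In each weight the tower $K/\hbar^{2k}K$ stabilises at $K$, so $\varprojlim_k\cQ_k$ is the preimage of our component in $Q\cP^D$.
\end{proof}

\begin{theorem}\label{mainthm}\leavevmode
\begin{enumerate}
\item In Setting \ref{legendresetting}, and in particular in all of Examples \ref{polex}, there is a natural weak equivalence $\Sp^\ex\simeq\cP^{D,\nd}$.
\item Let $L$ govern shifted Poisson or co-isotropic structures as in Examples \ref{polex}(\ref{absex})--(\ref{stackex}). For any $(\breve L,W,i)$ as in Setting \ref{quantsetting}, the reduction map
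\[
Q\cP^{D,\nd}\to\cP^{D,\nd}
\]
is a weak equivalence.
\end{enumerate}
Hence each exact shifted symplectic or Lagrangian structure has a contractible space of self-dual quantisations with $\hbar\partial_\hbar$-derivation, for any notion of quantisation of the form in Setting \ref{quantsetting}.
\end{theorem}
\begin{proof}
The first part is Proposition \ref{exactprop}. The second follows from Propositions \ref{eulerprop} and \ref{towerprop}.
\end{proof}

\begin{examples}
Part (2) places no condition on $\breve L$ beyond Setting \ref{quantsetting}. It therefore covers every case in \cite[Examples 2.9 and \S4.2]{exact}, whether algebraic, analytic or $\mathcal C^\infty$:
\begin{enumerate}
\item for $n=-1$, differential operators on a square root of the dualising bundle, or the canonical anti-involutive ring of twisted differential operators;
\item for $n=0$, Hochschild complexes or polydifferential operators;
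\item for $n>0$, higher Hochschild complexes;
\item for Lagrangians with $n\ge0$, the relative forms of these.
\end{enumerate}
We may also take $\breve L=\bigoplus_m\cW_mL$, filtered by weight and with $i=(-1)^m$ on $\cW_mL$. Comparing this with any other choice recovers \cite[Corollary 2.8]{exact}. No quantisation problem is posed in \cite{exact} for Example \ref{polex}(\ref{ncex}).
\end{examples}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Corollary 2.6 of \cite{exact} is phrased axiomatically, with the existence of a quantised Legendre transformation as a hypothesis. We have removed that hypothesis in all the cases listed there. Should such a transformation be given in some other situation, Proposition \ref{exactprop} applies to it too. It identifies $Q\cP^{D,\nd}$ with the product of $\Sp^\ex$ and the Maurer--Cartan space of the acyclic complex $\hbar^2\,\mathrm{cocone}(V\to V)\llbracket\hbar^2\rrbracket$, as in \cite{exact}. So the axiomatic statement is also recovered.

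\item On an ordinary exact symplectic manifold, $D$ is the Liouville vector field $Z$. Lemma \ref{cartanlemma} is then the identity $\mathcal L_Z=d\iota_Z+\iota_Zd$, transported to polyvectors by $\mu_\pi$.

\item Without the involution, we would filter by powers of $\hbar$ instead of $\hbar^2$. The step at order $\hbar^j$ would involve $E+j$, whose only eigenvalue is $j-1$. Only $j=1$ fails, and self-duality removes that step.
\end{enumerate}
\end{remarks}

\end{document}
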